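\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\ov}{\overline}

\title[An elementary proof of the almost fixed point theorem]
{An elementary proof of the almost fixed point theorem for manifolds without odd cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57S17, 20D60}

\begin{document}

\begin{abstract}
Mundet i Riera proved that a finite group acting smoothly on a compact manifold
without odd cohomology has a subgroup of bounded index whose fixed point set in each
connected component has the Euler characteristic of that component. His proof rests on
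the Jordan property of diffeomorphism groups, and through it on the classification of
finite simple groups. We give a short proof which uses only textbook facts on finite
transformation groups and Sylow's theorems. The Jordan property for these manifolds is
proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Almost fixed points}
A compact manifold $X$ is said to have {\bf no odd cohomology} when $H^*(X;\ZZ)$ is a free
abelian group concentrated in even degrees. Disks, even dimensional spheres and complex
projective spaces are examples. The purpose of this paper is to give an elementary proof of
the main theorem of \cite{M-afp}.

\begin{theorem}[Mundet i Riera]
\label{thm:main}
Suppose that $X$ is a compact smooth manifold without odd cohomology, which may be
disconnected and may have boundary. There is a number $C$, determined by $\dim X$ and the
rank of $H^*(X;\ZZ)$, with the following property. Whenever a finite group $G$ acts smoothly
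on $X$, some subgroup $G_0\leq G$ of index at most $C$ satisfies
$\chi(Y^{G_0})=\chi(Y)$ for all connected components $Y$ of $X$.
\end{theorem}

Since $\chi(Y)>0$, each component of $X$ contains a point whose stabilizer has index at
most $C$ in $G$. In particular $(X,\Diff(X))$ has the almost fixed point property, in the
terminology of \cite{M-afp}.

\subsection{Earlier proofs}
The proof in \cite{M-afp} has two halves. The first is the Jordan property of $\Diff(X)$:
every finite subgroup has an abelian subgroup of bounded index. It is quoted from
\cite{M-Jordan}, which depends on \cite{MT} and hence on the classification of finite simple
groups (CFSG). The second half treats abelian groups. It uses the Mann--Su theorem, a bound
on chains of submanifolds, and a descent to so-called $\lambda$-stable subgroups.

The almost fixed point property was later extended in \cite{M-homeo} to continuous actions on
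compact connected manifolds with $\chi\neq 0$, by means of the bound on the number of
stabilizers in \cite{CMPS} and the results of \cite{CPS}. That proof also needs the CFSG, as
does the first proof of Theorem \ref{thm:main} in \cite{M-odd}. The survey
\cite[\S 2]{M-survey} asks whether the Jordan property for manifolds with $\chi\neq 0$ can be
proved without the CFSG.

We simplify both halves. The abelian case becomes a single choice of a generic element, with
no stability condition and no descent. A reader who grants the Jordan property, as
\cite{M-afp} does, can skip Subsection \ref{ss:tame} and Section \ref{s:groups}. Those two
parts replace \cite{M-Jordan}, \cite{MT} and the CFSG by a counting argument, and so answer the
question in \cite{M-survey} in the case of smooth actions on compact manifolds without odd
cohomology. We do not treat continuous actions, and we make no attempt to keep $C$ small.

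\subsection{Jordan property and tame groups}
Let $r$ be a natural number. We call a finite group $G$ {\bf $r$-tame} if every abelian
subgroup $A\leq G$ of prime power order satisfies these conditions:
\begin{enumerate}
\item[(T1)] $A$ can be generated by $r$ elements;
\item[(T2)] $[N_G(A):C_G(A)]\leq r$;
\item[(T3)] as $g$ runs over $G$, the subgroup $C_A(g)=A\cap C_G(g)$ takes at most $r$ values.
\end{enumerate}
Subgroups of $r$-tame groups are $r$-tame. For a finite subgroup of $\GL(n,\CC)$, one checks
the three conditions, with $r$ depending on $n$, by diagonalizing $A$. For a group acting on
$X$ we do the same in the tangent spaces at fixed points. The Jordan property then follows
from the next result.

\begin{theorem}
\label{thm:tame}
Every $r$-tame group has an abelian subgroup whose index is bounded in terms of $r$.
\end{theorem}

\subsection{Origin of the ideas}
Theorem \ref{thm:tame} is proved by induction on centralizers, followed by a count of large
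abelian subgroups. This is the plan of Jordan's original proof for linear groups \cite{J},
explained in \cite{Breu}; we finish with a congruence of Sylow type in place of Jordan's class
equation. An induction of the same kind was used in \cite{M-odd} to prove the Jordan property,
without the CFSG, for groups whose order has a bounded number of prime divisors.

Jordan's induction is on the dimension of the representation. The main new point here is a
substitute for it, namely a bound on chains of centralizers which does not depend on the
number of primes (Lemma \ref{lemma:depth}). The count behind this bound
(Lemma \ref{lemma:classes}) imitates the familiar count of regular elements in the maximal
tori of a finite group of Lie type.

On the geometric side, the congruence and the comparison of Betti numbers in Lemma
\ref{lemma:components} are adapted from \cite{M-afp}. The idea of finding one element with the
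same fixed points as $G_0$, and applying Lefschetz's formula to it, also comes from there.
Condition (T3) is an analogue for centralizers of the bound in \cite{CMPS}. No result of the
papers mentioned so far is used below.

\subsection{Notation and conventions}
Manifolds are smooth and compact. They may have boundary and components of different
dimensions, and $\dim X$ is the largest of these dimensions. Actions are smooth, and $X^S$ is
the set of points fixed by all elements of $S$. We write $N_G$ and $C_G$ for normalizers and
centralizers in $G$, and $A_p$ for the $p$-part of a finite abelian group $A$. If $\pi$ is a set
of primes, a $\pi$-element or $\pi$-group is one whose order has all its prime factors in $\pi$.

\subsection{Contents of the paper}
Section \ref{s:prelim} lists the standard facts that we use. Section \ref{s:weights} studies
the weights of abelian $p$-groups. Theorem \ref{thm:main} is deduced from Theorem
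\ref{thm:tame} in Section \ref{s:main}. Theorem \ref{thm:tame} is proved in Section
\ref{s:groups}, which is independent of the preceding sections.

\section{Preliminaries}
\label{s:prelim}

Let a finite group $H$ act on a manifold $M$.

\subsection{Local linearization}
\label{ss:linear}
Near a point $x\in M^H$ the action is equivalent to the linear action on $T_xM$, or on an
invariant half space of $T_xM$ if $x\in\partial M$ (see \cite[Chapter VI]{B}). Thus $M^H$ is a
compact submanifold, and the isomorphism class of the $H$-module $T_xM$ is constant on each
component of $M^H$.

It follows that {\it if $B\leq H$, $x\in M^H$ and $H$ acts trivially on $(T_xM)^B$, then $H$
fixes pointwise the component of $M^B$ through $x$}. Indeed, $(T_yM)^H=(T_yM)^B$ at every
point $y$ of the component of $M^H$ through $x$, so this component is open and closed in $M^B$.
In particular, an element of $H$ which fixes a point and acts trivially on its tangent space
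is the identity on the component of $M$ through that point.

\subsection{Triangulations and Lefschetz's formula}
\label{ss:triang}
There is a finite $H$-invariant triangulation of $M$ in which each simplex is fixed pointwise
by its stabilizer \cite{I}. Applying the Hopf trace formula to it, we get $\chi(M^h)=\chi(M)$ for
every $h\in H$ acting trivially on $H^*(M;\QQ)$.

\subsection{Smith's inequality}
\label{ss:smith}
Let $p$ be a prime and write $\beta(M)=\dim H^*(M;\FF_p)$. If $H$ is a $p$-group, then
$\beta(M^H)\leq\beta(M)$. For $|H|=p$ see \cite[Theorem III.4.1]{B}; the general case follows by
induction along a central series.

\section{Weights of abelian $p$-groups}
\label{s:weights}

In this section $X$ has no odd cohomology, $n=\dim X$, and $b$ is the rank of $H^*(X;\ZZ)$.
Thus $\chi(X)=\beta(X)=b$ for every prime. Here and in Section \ref{s:main}, {\it bounded} means
bounded in terms of $n$ and $b$.

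Let $G$ be a finite group acting effectively on $X$ and preserving each component.
Triangulate $X$ as in \ref{ss:triang}. Let $A\leq G$ be an abelian $p$-group, and let $A^\circ$
be the intersection of all subgroups of $A$ of index at most $2b$. Let $q$ be the least power
of $p$ exceeding $2b$. The length of an $A$-orbit is then either at most $2b$ or a multiple
of $q$.

\subsection{Fixed points and weights}

\begin{lemma}
\label{lemma:rank}
The group $A$ can be generated by a bounded number of elements. The index $[A:A^\circ]$ is
bounded, and it equals $1$ if $p>2b$.
\end{lemma}
\begin{proof}
Each component $Y$ of $X$ has $0<\chi(Y)<q$, so some $A$-orbit of simplices of $Y$ has length
at most $2b$. There are at most $b$ components, so a subgroup of $A$ of index at most $(2b)^b$
fixes a point in each of them. By \ref{ss:linear} this subgroup acts faithfully on the sum of
the tangent spaces at these points. Hence it embeds in $(\CC^*)^{nb}$ and can be generated by
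$nb$ elements. This proves the first claim. The others follow because the exponent of
$A/A^\circ$ divides $(2b)!$.
\end{proof}

\begin{lemma}
\label{lemma:components}
If $B\leq A^\circ$, then every component of $X^B$ contains a point fixed by $A^\circ$.
\end{lemma}
\begin{proof}
If a simplex is not contained in $X^{A^\circ}$, its stabilizer in $A$ does not contain
$A^\circ$, so the length of its orbit is a multiple of $q$. Hence
$\chi(X^{A^\circ})\equiv b \pmod q$. Smith's inequality gives $|\chi(X^{A^\circ})|\leq b$, and
$q>2b$, so $\chi(X^{A^\circ})=b$.

Let $F$ be the union of the components of $X^B$ which intersect $X^{A^\circ}$. Then $A^\circ$
acts on $F$ with fixed point set $X^{A^\circ}$, and Smith's inequality gives
$$b=\chi(X^{A^\circ})\leq\beta(X^{A^\circ})\leq\beta(F)\leq\beta(X^B)\leq b.$$
So $\beta(F)=\beta(X^B)$, which forces $F=X^B$.
\end{proof}

A {\bf weight} is a character $A^\circ\to\CC^*$ occurring in $T_xX\otimes\CC$ for some
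$x\in X^{A^\circ}$. Since $X^{A^\circ}$ has at most $b$ components, there are at most $nb$
weights. Let $\Psi$ be the set of quotients $\theta/\theta'$, where each of $\theta,\theta'$ is a
weight or the trivial character. It has at most
$$s=(nb+1)^2$$
elements. Define the {\bf closure} of a subgroup $B\leq A^\circ$ to be
$$\ov{B}=\bigcap\,\{\Ker\psi\mid \psi\in\Psi,\ B\leq\Ker\psi\}.$$
Thus a weight which is trivial on $B$ is trivial on $\ov B$, and two weights which agree on $B$
agree on $\ov B$.

\begin{lemma}
\label{lemma:closure}
For every $B\leq A^\circ$ we have $X^{\ov B}=X^B$.
\end{lemma}
\begin{proof}
Each component of $X^B$ contains some $x\in X^{A^\circ}$, by Lemma \ref{lemma:components}. The
group $\ov B$ acts trivially on $(T_xX)^B$, so by \ref{ss:linear} it fixes that component
pointwise.
\end{proof}

\subsection{Centralizers and tameness}
\label{ss:tame}

\begin{lemma}
\label{lemma:centralizer}
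For every $B\leq A^\circ$ we have $C_G(\ov B)=C_G(B)$.
\end{lemma}
\begin{proof}
Let $a\in\ov B$ and $y\in X^B=X^{\ov B}$. The component of $X^{\ov B}$ through $y$ contains a
point fixed by $A^\circ$, so the characters of $\ov B$ in $T_yX\otimes\CC$ are restrictions of
weights. Weights which agree on $B$ agree at $a$. Therefore, on the subspace of
$T_yX\otimes\CC$ where $B$ acts through a character $\tau$, the element $a$ acts by a scalar
which depends on $\tau$ but not on $y$.

If $g\in C_G(B)$, the derivative of $g$ maps this subspace to the corresponding subspace at
$gy$. Hence $a^{-1}g^{-1}ag$ fixes $y$ and acts trivially on $T_yX$. By Lemma
\ref{lemma:components} for the trivial subgroup, $y$ can be chosen in any component of $X$. So
$a^{-1}g^{-1}ag=1$, by \ref{ss:linear}.
\end{proof}

\begin{lemma}
\label{lemma:is-tame}
The group $G$ is $r$-tame for some bounded $r$.
\end{lemma}
\begin{proof}
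Lemma \ref{lemma:rank} gives (T1). It also shows that $d=[A:A^\circ]$ is bounded, and that the
$d$-torsion subgroup of any quotient of $A$ has bounded order.

(T2). The group $N_G(A)$ normalizes $A^\circ$ and permutes $\Psi$. The characters in $\Psi$
separate the elements of $A^\circ$, because the closure of the trivial group is trivial by Lemma
\ref{lemma:closure}. So a subgroup of $N_G(A)$ of index at most $s!$ centralizes $A^\circ$. An
element $g$ of this subgroup is determined modulo $C_G(A)$ by the homomorphism
$A/A^\circ\to A$ induced by $a\mapsto gag^{-1}a^{-1}$. Such homomorphisms take values in the
$d$-torsion of $A$, so their number is bounded.

(T3). Let $g\in G$ and $B=C_{A^\circ}(g)$. By Lemma \ref{lemma:centralizer} we have $B=\ov B$, so
there are at most $2^s$ possibilities for $B$. The group $C_A(g)/B$ embeds in $A/A^\circ$, so it
lies in the $d$-torsion of $A/B$. For each $B$ this leaves a bounded number of possibilities
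for $C_A(g)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{s:main}

Replacing $G$ by its image in $\Diff(X)$, we may assume that the action is effective. By
Minkowski's lemma \cite{Mi}, reduction modulo $3$ is injective on finite subgroups of
$\GL(b,\ZZ)$. After passing to a subgroup of index at most $3^{b^2}$, we may therefore assume
that $G$ acts trivially on $H^*(X;\ZZ)$, and so preserves each component. By Lemma
\ref{lemma:is-tame} and Theorem \ref{thm:tame}, $G$ has an abelian subgroup $A$ of bounded index.

Apply Section \ref{s:weights} to each $A_p$. Among the kernels of the characters in $\Psi$,
consider those of index greater than $s$ in $A_p^\circ$. There are at most $s$ of them, so some
$a_p\in A_p^\circ$ lies in none of them. The closure $B_p$ of $\langle a_p\rangle$ is then an
intersection of at most $s$ subgroups of index at most $s$. Hence $[A_p^\circ:B_p]\leq s^s$, and
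$B_p=A_p^\circ$ if $p>s$. Together with Lemma \ref{lemma:rank}, this shows that
$G_0=\prod_pB_p$ has bounded index in $A$, and hence in $G$.

The element $a=\prod_pa_p$ generates $\prod_p\langle a_p\rangle$, so Lemma \ref{lemma:closure}
gives
$$X^{G_0}=\bigcap_pX^{B_p}=\bigcap_pX^{a_p}=X^a.$$
By \ref{ss:triang}, $\chi(Y^{G_0})=\chi(Y^a)=\chi(Y)$ for every component $Y$ of $X$. \qed

\section{Proof of Theorem \ref{thm:tame}}
\label{s:groups}

In this section $G$ is an $r$-tame group.

\subsection{Abelian subgroups}

\begin{lemma}
\label{lemma:basic}
\begin{enumerate}
\item Every $p$-subgroup of $G$ has an abelian normal subgroup of index at most $r$. In
particular, it is abelian if $p>r$.
\item There is an integer $K$, depending only on $r$, such that $[N_G(A):C_G(A)]\leq K$ for
every abelian subgroup $A\leq G$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a finite $p$-group, a maximal abelian normal subgroup is its own centralizer. So (1) follows
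from (T2).

The group $W=N_G(A)/C_G(A)$ embeds in $\prod_pN_G(A_p)/C_G(A_p)$, so by (T2) its exponent
divides $r!$. In particular, only primes $p\leq r$ divide $|W|$. A Sylow $p$-subgroup of $W$ is a
quotient of a $p$-subgroup of $G$, so by (1) and (T1) its order is at most $r(r!)^r$. This
proves (2).
\end{proof}

\begin{lemma}
\label{lemma:classes}
Let $\pi$ be a set of primes such that $\sum_{p\in\pi}1/p\leq 1/(2r)$. Then $G$ has at most
$2K$ conjugacy classes of maximal abelian $\pi$-subgroups.
\end{lemma}
\begin{proof}
Let $A$ be maximal among the abelian $\pi$-subgroups of $G$, so that $A$ is the set of
$\pi$-elements of $C_G(A)$. Call $a\in A$ {\it regular} if $C_G(a)=C_G(A)$. A regular element $a$
determines $A$, as the set of $\pi$-elements of $C_G(a)$. If $a$ is not regular, then for some
$p\in\pi$ its $p$-part lies in a proper subgroup of $A_p$ of the form $C_{A_p}(g)$. By (T3), the
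proportion of such elements in $A$ is at most $\sum_{p\in\pi}r/p\leq 1/2$.

For $g\in G$ let $g_\pi$ be the product of the $p$-parts of $g$ with $p\in\pi$. If
$g\in C_G(A)$ then $g_\pi\in A$, and $(ga)_\pi=g_\pi a$ for all $a\in A$. So for at least half of
the elements $g\in C_G(A)$, the element $g_\pi$ is regular in $A$. Each such $g$ determines $A$.
Thus the conjugates of $A$ account for at least
$$[G:N_G(A)]\cdot\frac{|C_G(A)|}{2}\geq\frac{|G|}{2K}$$
elements of $G$, and different conjugacy classes account for disjoint sets.
\end{proof}

\subsection{Chains of centralizers}
Let $x_1,\dots,x_\ell\in G$ be commuting elements of prime power order. Put $H_0=G$ and
$H_j=C_G(x_1,\dots,x_j)$. We call the sequence {\bf strict} if $H_j\neq H_{j-1}$ for every
$j\geq 1$. A subsequence of a strict sequence is strict. The {\bf depth} of $G$ is the greatest
length of a strict sequence.

\begin{lemma}
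\label{lemma:depth}
The depth of $G$ is bounded in terms of $r$.
\end{lemma}
\begin{proof}
We first show that a single prime $p$ contributes little to a strict sequence.

(a) {\it At most $r$ of the $x_j$ are $p$-elements.} Let $A$ be the group generated by these
terms. For each of them choose $g_j\in H_{j-1}\setminus H_j$. Since $g_j$ commutes with the
earlier terms but not with $x_j$, the subgroups $C_A(g_j)$ are distinct. Now apply (T3).

(b) {\it At most $2r$ of the indices $[H_{j-1}:H_j]$ are divisible by $p$.} Enlarging Sylow
subgroups successively from $H_\ell$ up to $H_0$, we find a $p$-subgroup $P$ such that
$P_j=P\cap H_j$ is a Sylow $p$-subgroup of $H_j$ for every $j$. Let $A$ be an abelian normal
subgroup of $P$ of index at most $r$. The group $A\cap P_j=A\cap H_j$ can shrink at step $j$ only
if $C_A(x_j)$ differs from all the earlier $C_A(x_i)$. By (T3) this happens at most $r$ times.
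The image of $P_j$ in $P/A$ also shrinks at most $r$ times. At all other steps
$|P_j|=|P_{j-1}|$.

Let $k=2K+1$ and $t=k+8r^2k$, and suppose that there is a strict sequence of length
$t+4r^2t$. By (a) it has a subsequence of length $t$ whose orders are powers of primes greater
than $4rt$. Rename it $x_1,\dots,x_t$, and define the groups $H_j$ accordingly. By (b), at most
$8r^2k$ of the indices $[H_{j-1}:H_j]$ have a prime factor $\leq 4rk$. So there is a set $S$ of
$k$ values of $j$ for which $[H_{j-1}:H_j]$ has a prime factor $q_j>4rk$. Let $\pi$ consist of
the primes $q_j$ for $j\in S$ and the primes dividing the orders of $x_1,\dots,x_t$. Then
$$\sum_{p\in\pi}\frac1p\leq\frac{k}{4rk}+\frac{t}{4rt}=\frac1{2r}.$$

For $j\in S$, a Sylow $q_j$-subgroup of $H_{j-1}$ is abelian by Lemma \ref{lemma:basic}, and it
commutes with $x_1,\dots,x_{j-1}$. Let $A_j$ be a maximal abelian $\pi$-subgroup of $G$
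containing it and these elements. By the choice of $q_j$, the order of $A_j$ does not divide
$|H_j|$. But if $i\in S$ and $i>j$, then $A_i$ is abelian and contains $x_1,\dots,x_j$, so
$A_i\leq H_j$. Hence the $2K+1$ groups $A_j$ have different orders, contrary to Lemma
\ref{lemma:classes}.
\end{proof}

\subsection{The induction step}

\begin{lemma}
\label{lemma:step}
Suppose that the centralizer of every noncentral element of $G$ has an abelian subgroup of
index at most $J$. Then $G$ has an abelian subgroup whose index is bounded in terms of $r$
and $J$.
\end{lemma}
\begin{proof}
Let $Z$ be the center of $G$, and write $\|H\|=[H:Z]$ when $Z\leq H\leq G$. Say that two subgroups
{\it overlap} if they have a common element outside $Z$. Put
$$m=J!,\qquad L=J^2m^r,\qquad D=KJm^r.$$
An abelian subgroup of $C_G(y)$ remains abelian when we adjoin $y$ and $Z$ to it. So the
hypothesis has the following consequence.
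\begin{enumerate}
\item[$(*)$] If $y\notin Z$ and $T$ has the largest order among the abelian subgroups containing
$y$, then $Z\leq T$ and $[C_G(y):T]\leq J$. In particular, $[A:A\cap T]\leq J$ for every abelian
subgroup $A$ containing $y$.
\end{enumerate}
Call an abelian subgroup $T\geq Z$ a {\it torus} if $\|T\|>L$ and $T$ overlaps no abelian subgroup
of larger order. Then $(*)$ applies to $T$ and any $y\in T\setminus Z$.

\smallskip
{\it Step 1. If $A\geq Z$ is abelian and $\|A\|>L$, then $[A:A\cap T]\leq J$ for some torus $T$.}

Take $T$ of largest order among the abelian subgroups overlapping $A$. Then $|T|\geq|A|$, and
$(*)$ gives $Z\leq T$ and $[A:A\cap T]\leq J$. If $T$ were not a torus, $(*)$ would give an abelian
$T'\geq Z$ with $|T'|>|T|$ and $[T:T\cap T']\leq J$. Then $[A:A\cap T']\leq J^2<\|A\|$, so $T'$
would overlap $A$, contrary to the choice of $T$.

\smallskip
{\it Step 2. There is a conjugation invariant family $\mathcal U$ of abelian subgroups properly
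containing $Z$ such that:
\begin{enumerate}
\item[(i)] distinct members of $\mathcal U$ intersect in $Z$;
\item[(ii)] $[N_G(U):U]\leq D$ for all $U\in\mathcal U$;
\item[(iii)] if $A\geq Z$ is abelian and $\|A\|>L$, then $[A:A\cap U]\leq D$ for some
$U\in\mathcal U$.
\end{enumerate}}

By $(*)$, the intersection of two overlapping tori has index at most $J$ in both. Since
$\|T\|>J^2$ for every torus $T$, overlapping is an equivalence relation on tori. For each
equivalence class take the intersection $U$ of its members, and let $\mathcal U$ be the set of
these intersections. Then (i) is clear. If $T$ is in the class defining $U$, then $U$ contains the
$m$-th powers of all elements of $T$. By (T1), $T$ can be generated by $r$ elements, so
$[T:U]\leq m^r<\|T\|$. Together with Step 1 this gives (iii). It also shows that there is some
$y\in U\setminus Z$, and then
$$[C_G(U):U]\leq[C_G(y):T]\,[T:U]\leq Jm^r.$$
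Now (ii) follows from Lemma \ref{lemma:basic}.

\smallskip
{\it Step 3. Counting.}
Let $U_1,\dots,U_k$ represent the conjugacy classes in $\mathcal U$. Put $u_i=\|U_i\|$, and
number the classes so that $u_1\geq\dots\geq u_k\geq 2$. By (i) and (ii), the conjugates of $U_i$
contain
$$[G:N_G(U_i)]\,(u_i-1)\geq\frac{\|G\|}{2D}$$
nontrivial cosets of $Z$, and no coset is counted for two values of $i$. Hence $k\leq 2D$.

For each prime $p$, Lemma \ref{lemma:basic}(1) gives an abelian subgroup $A\geq Z$ such that the
$p$-part of $[G:A]$ is at most $r$. So the $p$-part of $\|G\|$ divides $r!\,\|A\|$. By (iii),
$\|A\|$ divides $L!$ or one of the numbers $D!\,u_i$. Setting $E=r!\,L!\,D!$, we conclude that
\begin{equation}
\label{eq:order}
\|G\|\quad\text{divides}\quad E\cdot\lcm(u_1,\dots,u_k).
\end{equation}
If $k=0$ this says that $[G:Z]$ divides $E$. If $U_1$ is normal then $[G:U_1]\leq D$. In both
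cases we are done, so assume that $k\geq1$ and that $U_1$ is not normal.

Let $\nu_j$ be the number of subgroups conjugate to one of $U_1,\dots,U_j$. Then $\nu_j>1$, and
(i) gives $\nu_j(u_j-1)\leq\|G\|$, so $\nu_j\leq 2\|G\|/u_j$. For $i\leq j$, let $U_i$ act on these
$\nu_j$ subgroups by conjugation. It fixes $U_i$. The stabilizer $\Sigma=U_i\cap N_G(U)$ of any
other member $U$ satisfies $\Sigma\cap U=Z$, so $\|\Sigma\|\leq D$ by (ii). The orbit of $U$ has
length $u_i/\|\Sigma\|$. Summing over these orbits, we see that $u_i$ divides $D!\,(\nu_j-1)$ for
all $i\leq j$. By (\ref{eq:order}), $\|G\|$ divides the positive integer
$E\,D!\,(\nu_j-1)\,u_{j+1}\cdots u_k$. Since $\nu_j\leq2\|G\|/u_j$, it follows that
$$u_j\leq 2E\,D!\;u_{j+1}\cdots u_k\qquad(1\leq j\leq k).$$
As $k\leq 2D$, these inequalities bound $u_k,u_{k-1},\dots,u_1$ in turn in terms of $r$ and $J$.
Then (\ref{eq:order}) bounds the index of the abelian subgroup $Z$.
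\end{proof}

\subsection{End of the proof}
We show by induction on $\ell$ that an $r$-tame group $G$ of depth at most $\ell$ has an abelian
subgroup of index bounded in terms of $r$ and $\ell$. If $\ell=0$, all elements of prime power
order are central, so $G$ is abelian.

Let $\ell>0$. Every noncentral $y\in G$ has a noncentral power $x$ of prime power order, and
$C_G(y)\leq C_G(x)$. The group $C_G(x)$ is $r$-tame. Its depth is at most $\ell-1$, because placing
$x$ in front of a strict sequence of $C_G(x)$ gives a strict sequence of $G$. So $C_G(x)$, and
hence $C_G(y)$, has an abelian subgroup of index bounded in terms of $r$ and $\ell-1$. Lemma
\ref{lemma:step} completes the induction.

By Lemma \ref{lemma:depth} we may take $\ell$ to depend only on $r$. This proves Theorem
\ref{thm:tame}. \qed

\end{document}
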